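\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=gray]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of Borel Vizing's theorem]{A Short Proof of Borel Vizing's Theorem\\
for Graphs of Subexponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
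Bernshteyn and Dhawan proved that $\Delta+1$ colors suffice for a Borel proper
edge-coloring of any Borel graph with maximum degree $\Delta$ and subexponential
growth. Their proof rests on Christiansen's theorem on small augmenting subgraphs,
which is proved by analyzing multi-step Vizing chains. We give a short,
self-contained proof that replaces this analysis with the textbook fan argument and
a single counting bound. It also yields the $O(\log^\ast n)$-round distributed
version of the result and Christiansen's theorem itself.
\end{abstract}

\maketitle

\section{Introduction}

Descriptive combinatorics, initiated by Kechris, Solecki, and Todorcevic
\cite{KST}, asks which theorems about finite graphs survive when the graph is
infinite and the solution has to be definable. This note concerns Vizing's theorem.
Our graphs are simple, may be infinite, and have finite maximum degree. We write
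$N(x)$ for the set of neighbors of a vertex $x$ and $N^R[X]$ for the set of vertices
within distance $R$ of a set $X$, with the abbreviations $N[X]=N^1[X]$ and
$N^R[x]=N^R[\{x\}]$. An edge \emphd{touches} $X$ if it has an endpoint in $X$.

\begin{defn}[Edge-colorings]
A \emphd{proper $q$-edge-coloring} of a graph $G$ gives each edge one of $q$ colors
so that no color appears twice at a vertex. A \emphd{partial} one may leave some
edges uncolored. Two partial colorings \emphd{differ} on an edge if they give it
different colors or if just one of them colors it.
\end{defn}

\begin{theo}[Vizing \cite{Viz}]
Every graph of maximum degree $\Delta$ has a proper $(\Delta+1)$-edge-coloring.
\end{theo}

\begin{defn}[Borel chromatic index]
A \emphd{Borel graph} is a graph $G$ on a standard Borel space whose adjacency
relation is Borel. We let $\chi'_{\mathsf B}(G)$ be the least number of colors in a
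proper edge-coloring of $G$ with Borel color classes.
\end{defn}

Vizing's bound fails in this setting. The greedy bound
$\chi'_{\mathsf B}(G)\leq 2\Delta-1$ holds \cite{KST}, and Marks \cite{Marks} showed
that it can be attained. Greb\'ik \cite{Gre}, extending his work with Pikhurko
\cite{GP}, recovered the bound $\Delta+1$ off a null set. Bernshteyn and Dhawan
\cite{BD} recovered it on the whole graph under a restriction on growth.

\begin{defn}[Subexponential growth]
We say that the \emphd{growth of $G$ is bounded by} $f\colon\N\to\N$ if
$|N^R[x]|\leq f(R)$ for all $x\in V(G)$ and $R\in\N$. We call $f$
\emphd{subexponential} if, for each $\varepsilon>0$, the inequality
$f(R)<\exp(\varepsilon R)$ holds for all large $R$. If some such $f$ bounds the
growth of $G$, then $G$ has \emphd{subexponential growth}.
\end{defn}

\begin{tcolorbox}
\begin{theo}[Bernshteyn--Dhawan \cite{BD}]\label{theo:borel}
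Every Borel graph $G$ with subexponential growth and maximum degree $\Delta$
satisfies $\chi'_{\mathsf B}(G)\leq\Delta+1$.
\end{theo}
\end{tcolorbox}

Theorem~\ref{theo:borel} has a counterpart in Linial's \LOCAL{} model of distributed
computing \cite{Lin}. There the vertices of an $n$-vertex graph carry distinct
identifiers from $\{1,\dots,n\}$ and exchange messages of unlimited size with their
neighbors in synchronous rounds. At the end, each vertex announces the colors of its
edges. The only cost is the number of rounds. As usual, $\log^\ast$ denotes the
iterated logarithm.

\begin{tcolorbox}
\begin{theo}[Bernshteyn--Dhawan \cite{BD}]\label{theo:local}
For each subexponential $f$ there is a constant $C_f$ such that, for every $\Delta$,
the $n$-vertex graphs with maximum degree at most $\Delta$ and growth bounded by $f$
can be properly $(\Delta+1)$-edge-colored by a deterministic \LOCAL{} algorithm in
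at most $C_f\log^\ast n$ rounds.
\end{theo}
\end{tcolorbox}

In \cite{BD}, Theorem~\ref{theo:borel} is obtained from Theorem~\ref{theo:local}
through a general transfer theorem \cite{Ber23}. The combinatorial work is done by a
result of Christiansen \cite[Theorem~3]{Chr}: in an $n$-vertex graph, a proper
partial $(\Delta+1)$-edge-coloring can be extended to any given uncolored edge by
changing $O(\Delta^7\log n)$ edges. Christiansen's proof uses the \emph{multi-step
Vizing chains} developed in \cite{GP,Ber22}. So do the entropy compression proof of
a $\mathrm{poly}(\Delta)\log n$ bound in \cite{BDfast} and the recent variant of
Christiansen's argument in \cite{BNN}; see \cite{GV} for a survey. We prove the
following form of Christiansen's result from scratch.

\begin{theo}[Local extension]\label{theo:ext}
Let $\Delta\geq1$, $q=\Delta+1$, and $L=4q^7$. Let $\phi$ be a proper partial
$q$-edge-coloring of a graph $G$ of maximum degree at most $\Delta$, and let
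$e=x_0y_0$ be an uncolored edge. If $k\in\N$ satisfies
\[
|N^{kL}[x_0]|<2^k,
\]
then there is a proper $q$-edge-coloring of $\dom(\phi)\cup\{e\}$ that differs from
$\phi$ only on edges touching $N^{kL}[x_0]$.
\end{theo}

The strategy is Christiansen's: if $e$ cannot be colored locally, then the uncolored
edge can be moved to exponentially many places, since few of the attempts to move it
run into earlier changes. We also use the idea of Greb\'ik and Pikhurko \cite{GP}
and Bernshteyn \cite{Ber22} that consecutive two-colored paths should have equal or
disjoint pairs of colors. Our contribution is to carry this out without the usual
machinery.
\begin{itemize}
\item There are no multi-step chains and no conditions on how their pieces overlap.
The induction keeps one set of vertices and forgets how they were reached.
\item There is no special ``second fan lemma.'' We always build Vizing's ordinary
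fan, and obtain equal or disjoint pairs by choosing one color afterwards.
\item We count \emph{entire} two-colored paths of the \emph{original} coloring. One
bound, \eqref{eq:count}, then gives the growth and controls every kind of collision.
\end{itemize}

In \S\ref{sec:implication} we deduce Theorems~\ref{theo:borel} and~\ref{theo:local}
from Theorem~\ref{theo:ext}, which is proved in \S\ref{sec:proof}. The only outside
results we use are the Lusin--Novikov theorem and the two greedy vertex-coloring
theorems quoted in \S\ref{sec:implication}.

\section{From Theorem~\ref{theo:ext} to Theorems~\ref{theo:borel}
and~\ref{theo:local}}\label{sec:implication}

We schedule the local extensions as in \cite[\S3]{BD}. The schedule can be run
directly on a Borel graph, so no transfer theorem is needed.

Let $G$ have maximum degree at most $\Delta\geq1$ and growth bounded by a
subexponential function $f$. Choose $k$ with $f(kL)<2^k$, and put $R=kL+1$ and
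$M=f(2R)$. By Theorem~\ref{theo:ext}, in any proper partial
$(\Delta+1)$-edge-coloring, an uncolored edge at a vertex $x$ can be added to the
set of colored edges by changing only edges with both endpoints in $N^R[x]$. Call
such a change an \emphd{extension at $x$}.

Let $G^\ast$ be the graph on $V(G)$ that joins distinct vertices at distance at most
$2R$ in $G$. Its maximum degree is less than $M$. Suppose that $V(G)$ is partitioned
into $G^\ast$-independent sets $V_1,\dots,V_M$. Starting with no edges colored, we
treat these sets in order and spend $\Delta$ stages on each. In a stage for $V_i$,
every $x\in V_i$ that has an uncolored edge performs an extension at $x$. The balls
$N^R[x]$, $x\in V_i$, are disjoint, so each vertex is affected by at most one
extension and the coloring stays proper. Colored edges remain colored, so after
these $\Delta$ stages all edges touching $V_i$ are colored. Thus $M\Delta$ stages
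produce a proper $(\Delta+1)$-edge-coloring of $G$.

\begin{proof}[Proof of Theorem~\ref{theo:borel}]
By the Lusin--Novikov theorem \cite[Theorem~18.10]{Kec}, a Borel set with countable
sections has Borel projection. Hence quantifying over the finite balls of $G$
preserves Borelness, and in particular $G^\ast$ is Borel. A Borel graph of maximum
degree less than $M$ has a Borel proper $M$-vertex-coloring
\cite[Proposition~4.6]{KST}, so we may take the sets $V_i$ to be Borel. Fix a Borel
linear order on $V(G)$, and let each vertex choose the lexicographically least of
its finitely many extensions. Then every stage yields a Borel partial coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:local}]
All degrees are below $f(1)$, so we may assume that $\Delta\leq f(1)$. Then
$\Delta$, $R$, and $M$ are bounded in terms of $f$. An $n$-vertex graph of maximum
degree less than $M$ can be properly $M$-vertex-colored by a deterministic \LOCAL{}
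algorithm in $O(M^2+\log^\ast n)$ rounds \cite{GPS}, \cite[Corollary~3.15]{BE}. We
run this algorithm on $G^\ast$ to find the sets $V_i$, spending $2R$ rounds of $G$
on each round of $G^\ast$. Each of the $M\Delta$ stages then takes $O(R)$ rounds,
because $x$ needs to see only the edges touching $N^R[x]$.
\end{proof}

\section{Proof of Theorem~\ref{theo:ext}}\label{sec:proof}

In this section, \emph{coloring} means proper $q$-edge-coloring. A color is
\emphd{missing} at a vertex if no edge at that vertex has it. Since $q>\Delta$,
every vertex misses some color.

Given a partial coloring and distinct colors $\alpha,\beta$, consider the spanning
subgraph formed by the edges colored $\alpha$ or $\beta$. If $z$ misses $\alpha$ or
$\beta$, then its component in this subgraph is a path with $z$ as an end, possibly
a single vertex or one-way infinite. We call it the \emphd{$\alpha\beta$-path from
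$z$}, and we refer to all such components as \emphd{Kempe paths}. A vertex of this
path that is not an end misses neither $\alpha$ nor $\beta$.

\begin{defn}[Exits]
Let $\psi$ be a coloring of $G-xz$, and let $\alpha\neq\beta$ be colors missing at
$x$ and $z$, respectively. If the $\alpha\beta$-path $P$ from $z$ does not contain
$x$, then $P$ is an \emphd{exit} of $\psi$ at $x$.
\end{defn}

An exit $P=v_0v_1\dots$, where $v_0=z$, can be used in two ways.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If $P$ is finite, swap $\alpha$ and $\beta$ on $P$ and give $xz$ the
color $\alpha$. This yields a coloring of $G$.
\item\label{E2} Uncolor an edge $v_iv_{i+1}$ of $P$, swap $\alpha$ and $\beta$ on
$v_0\dots v_i$, and give $xz$ the color $\alpha$. This yields a coloring of
$G-v_iv_{i+1}$.
\end{enumerate}
In both cases we swap on a whole two-colored component that contains $z$ and avoids
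$x$, after which $\alpha$ is missing at both $x$ and $z$.

Exits are supplied by the classical fan argument. It will matter that the color
$\gamma$ below can be chosen after $\delta$ is known.

\begin{lemma}[Vizing's fan \cite{Viz}]\label{lem:fan}
Let $\psi$ be a coloring of $G-xy$, and for each $z\in N(x)$ let $m(z)$ be a color
missing at $z$. Suppose that no coloring of $G$ differs from $\psi$ only on edges at
$x$. Then there is a color $\delta$, not missing at $x$, with the following
property. For every color $\gamma$ missing at $x$, there are $z\in N(x)$ with
$m(z)=\delta$ and a coloring $\psi'$ of $G-xz$ such that $\psi'$ differs from $\psi$
only on edges at $x$, and the $\gamma\delta$-path of $\psi$ from $z$ is an exit of
$\psi'$ at $x$ with the same two colors.
\end{lemma}

\begin{proof}
Take a maximal sequence $z_0=y,z_1,\dots,z_s$ of distinct neighbors of $x$ with
$\psi(xz_{i+1})=m(z_i)$ for all $i<s$. For $i\leq s$, obtain $\psi_i$ from $\psi$ by
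uncoloring $xz_i$ and giving $xz_h$ the color $m(z_h)$ for each $h<i$. This is a
coloring of $G-xz_i$ in which $z_i$ misses $m(z_i)$ and $x$ misses the same colors
as in $\psi$. The color $\delta=m(z_s)$ is not missing at $x$, or else we could use
it on $xz_s$ to complete $\psi_s$. By maximality, $\delta=\psi(xz_{j+1})=m(z_j)$ for
some $j<s$.

Let $\gamma$ be missing at $x$, and let $Q$ be the $\gamma\delta$-path of $\psi$
from $z_j$. If $Q$ avoids $x$, take $z=z_j$ and $\psi'=\psi_j$, which has the same
$\gamma$- and $\delta$-edges as $\psi$. Otherwise the ends of $Q$ are $z_j$ and $x$,
so the $\gamma\delta$-path of $\psi$ from $z_s$ is disjoint from $Q$. Take $z=z_s$
and $\psi'=\psi_s$. The only change to the $\gamma$- and $\delta$-edges is that
$\delta$ moves from $xz_{j+1}$ to $xz_j$. Since $x$, $z_j$, and $z_{j+1}$ all lie on
$Q$, the path from $z_s$ is unaffected.
\end{proof}

Now let $\phi$, $e=x_0y_0$, and $k$ be as in Theorem~\ref{theo:ext}. Deleting the
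uncolored edges other than $e$ can only shrink balls, so we may assume that $\phi$
is a coloring of $G-e$. Put $B=N^{kL}[x_0]$, and suppose for contradiction that
\begin{equation}\label{eq:stuck}
\text{no coloring of $G$ differs from $\phi$ only on edges touching $B$.}
\end{equation}
For every vertex $v$, fix a color $m(v)$ missing at $v$ in $\phi$.

Let $K(x)$ be the set of vertices lying on a Kempe path of $\phi$ that has an end in
$N[x]$. Every vertex is an end of some Kempe path, so $N[x]\subseteq K(x)$. A given
vertex lies on at most $\binom q2$ Kempe paths of $\phi$, each of these has at most
two ends, and each end belongs to $N[x]$ for at most $q$ vertices $x$. Therefore
\begin{equation}\label{eq:count}
\text{every vertex belongs to $K(x)$ for at most $q^3$ vertices $x$.}
\end{equation}

\begin{defn}[Active vertices]
Let $X\subseteq V(G)$. A vertex $x\in X$ is \emphd{$X$-active} if there are a
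neighbor $z$ of $x$, a coloring $\psi$ of $G-xz$, and an exit $P$ of $\psi$ at $x$
such that $\psi$ differs from $\phi$ only on edges touching $X$, and $P$ is also a
Kempe path of $\phi$ with the same two colors. We call $(\psi,P)$ a \emphd{witness}
for $x$. Note that $V(P)\subseteq K(x)$.
\end{defn}

The next lemma shows that activity spreads along an exit.

\begin{lemma}\label{lem:spread}
Let $x$ be $X$-active with witness $(\psi,P)$, where $P=v_0v_1\dots$ starts at the
uncolored edge $xv_0$. Let $u=v_i$ satisfy $K(u)\cap N[X]=\varnothing$. If
$X\cup\{v_0,\dots,v_i\}\subseteq Y\subseteq B$, then $u$ is $Y$-active.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be the colors of $P$. As $P$ contains $v_0\in N[X]$, it has no
end in $N[u]$. In particular, $u$ is not an end of $P$, and \ref{E2} gives a
coloring $\eta$ of $G-uv_{i+1}$. It differs from $\phi$ only on edges touching $Y$.
Moreover,
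\begin{equation}\label{eq:same}
\parbox{0.8\textwidth}{at a vertex outside $N[X]$, the colorings $\eta$ and $\phi$
differ only on edges of $P$, and neither uses a color other than $\alpha,\beta$ on
those edges.}
\end{equation}

Each $w\in N[u]$ lies outside $N[X]$. If $w$ is on $P$, then it is not an end, so
$m(w)\notin\{\alpha,\beta\}$. Hence, by \eqref{eq:same}, $m(w)$ is still missing at
$w$ in $\eta$, for all $w\in N[u]$. Besides $m(u)\notin\{\alpha,\beta\}$, the vertex
$u$ misses one of $\alpha,\beta$ in $\eta$, since $uv_{i+1}$ is now uncolored.

By \eqref{eq:stuck}, Lemma~\ref{lem:fan} applies to $\eta$ at $u$ with the colors
$m(\cdot)$. It gives a color $\delta$ not missing at $u$. If
$\delta\in\{\alpha,\beta\}$, let $\gamma$ be the other of these two colors;
otherwise let $\gamma=m(u)$. In both cases $\gamma$ is missing at $u$ in $\eta$, and
$\{\gamma,\delta\}$ is equal to or disjoint from $\{\alpha,\beta\}$. The lemma now
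provides $z\in N(u)$ with $m(z)=\delta$ and a coloring $\eta'$ of $G-uz$ that has
the $\gamma\delta$-path of $\eta$ from $z$ as an exit at $u$. Like $\eta$, the
coloring $\eta'$ differs from $\phi$ only on edges touching $Y$.

It remains to show that this exit equals $Q$, the $\gamma\delta$-path of $\phi$ from
$z$. Since $V(Q)\subseteq K(u)$, the path $Q$ avoids $N[X]$. So $Q\neq P$, and if
$\{\gamma,\delta\}=\{\alpha,\beta\}$, then $Q$ is disjoint from $P$. Thus, whether
the two pairs are equal or disjoint, \eqref{eq:same} shows that $\eta$ and $\phi$
have the same $\gamma$- and $\delta$-edges at every vertex of $Q$. Hence $Q$ is the
$\gamma\delta$-path of $\eta$ from $z$, and $(\eta',Q)$ is a witness for $u$.
\end{proof}

To finish the proof, we construct for $j=0,\dots,k$ a set $X_j$ such that
\[
X_j\subseteq N^{jL}[x_0],\qquad |X_j|\geq2^j,\qquad
\text{and at least half of the vertices of $X_j$ are $X_j$-active.}
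\]
For $j=k$ this contradicts the assumption $|N^{kL}[x_0]|<2^k$.

Take $X_0=\{x_0\}$. By \eqref{eq:stuck} and Lemma~\ref{lem:fan}, applied to $\phi$
with $\gamma=m(x_0)$, the vertex $x_0$ is $X_0$-active.

Suppose that $X=X_j$ is given and $j<k$. Choose a witness $(\psi_x,P_x)$ for each
$X$-active vertex $x$. The first $L$ vertices of $P_x$ lie in
$N^L[x]\subseteq N^{(j+1)L}[x_0]\subseteq B$. So $P_x$ has more than $L$ vertices,
as otherwise \ref{E1} would contradict \eqref{eq:stuck}. Let $Y$ consist of $X$ and
the first $L$ vertices of each $P_x$. By \eqref{eq:count}, no vertex lies on $P_x$
for more than $q^3$ vertices $x$, and so
\[
|Y|\,\geq\,\frac{|X|}{2}\cdot\frac{L}{q^3}\,=\,2q^4|X|\,\geq\,2^{j+1}.
\]
By \eqref{eq:count} again, the number of vertices $u$ with
$K(u)\cap N[X]\neq\varnothing$ is at most
\[
q^3\,|N[X]|\,\leq\,q^4|X|\,\leq\,|Y|/2.
\]
These vertices include all of $X$. Every other $u\in Y$ is thus among the first $L$
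vertices of some $P_x$, and is $Y$-active by Lemma~\ref{lem:spread}. We may
therefore take $X_{j+1}=Y$, which completes the proof of
Theorem~\ref{theo:ext}.\qed

\begin{remk}
The witnesses constructed for $X_j$ differ from $\phi$ on at most
$\Delta+j(L+\Delta)$ edges. So every coloring of $G$ that we ruled out by
\eqref{eq:stuck} differs from $\phi$ on at most $(k+1)(L+\Delta)$ edges, and this
bound may be added to the conclusion of Theorem~\ref{theo:ext}. For an $n$-vertex
graph, taking $k=\lfloor\log_2n\rfloor+1$ recovers Christiansen's bound
$O(\Delta^7\log n)$.
\end{remk}

\end{document}
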